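\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbf H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

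\title[A short proof of uniqueness of conical tangent flows]
{A short proof of the uniqueness of\\ asymptotically conical tangent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodosh--Schulze and Lee--Zhao that multiplicity one asymptotically conical tangent flows are unique in every codimension. It rests on a \L ojasiewicz--Simon inequality that requires closeness to the self-shrinker only on one fixed ball.
\end{abstract}

\maketitle

\section{\bf Introduction}

A family of $n$-dimensional submanifolds $M_t$ of $\R^{n+k}$ is a mean curvature flow (MCF) if its normal velocity is the mean curvature vector $\h$. Suppose the flow becomes singular at $(\mathbf 0,0)$. By the work of Huisken \cite{H90}, Brakke \cite{B78}, White and Ilmanen (see \cite{I95}), every sequence of rescalings $\lambda_iM_{\lambda_i^{-2}t}$ with $\lambda_i\to\infty$ subconverges to a self-similar flow, called a \emph{tangent flow}. A smooth tangent flow has the form $\sqrt{-t}\,\Sigma$, where $\Sigma$ is a \emph{self-shrinker}, meaning that
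\[
\varphi:=\h+\tfrac12x^\perp
\]
vanishes on $\Sigma$. The uniqueness problem asks whether the limit is independent of the sequence. For compact and cylindrical models, see \cite{S14,CM15,Z20}.

A properly embedded self-shrinker $\Sigma$ is \emph{asymptotically conical} if, as $t\uparrow0$, the submanifolds $\sqrt{-t}\,\Sigma$ converge to the cone $\cC$ over a closed embedded submanifold of the unit sphere, smoothly and with multiplicity one on compact subsets of $\R^{n+k}\setminus\{\mathbf 0\}$. As usual, our flows are properly immersed, have no boundary, and have uniformly bounded area ratios (equivalently, bounded entropy). The following theorem is due to Chodosh--Schulze \cite{CS} for $k=1$ and to Lee--Zhao \cite{LZ} for all $k$.

\begin{Thm}[Uniqueness of asymptotically conical tangent flows]\label{main}
Let $(M_t)_{t\in(-T,0)}$ be an $n$-dimensional MCF in $\R^{n+k}$. Suppose one tangent flow at $(\mathbf 0,0)$ is $\sqrt{-t}\,\Sigma$ with multiplicity one, where $\Sigma$ is an asymptotically conical self-shrinker. Then every tangent flow at $(\mathbf 0,0)$ equals this one.
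\end{Thm}

Since Simon \cite{S83}, such theorems have been deduced from \L ojasiewicz-type inequalities. In \cite{CS,LZ}, the inequality is first proved for entire graphs over $\Sigma$ that are small in a cone H\"older space. A blowup sequence is close to $\Sigma$ only on compact sets. So curvature bounds are propagated along the flow to growing balls, the flow is shown to be a graph with precise decay out to a radius determined by $\varphi$, and the inequality is cut off at that radius. The recent work \cite{O} on surfaces in $\R^3$, which also allows cylindrical ends, and the Ricci flow analogue \cite{LYZ} likewise use growing regions.

We show that none of this localization is needed. Let $\rho=e^{-|x|^2/4}$ and write
\[
F(M)=\int_M\rho,\qquad \|\varphi_M\|^2=\int_M|\varphi_M|^2\rho .
\]
Say that $M$ is \emph{$(R,\eps)$-close} to $\Sigma$ if it coincides in $B_{3R}$, with multiplicity one, with the graph of a normal field $u$ on $\Sigma\cap B_{4R}$ satisfying $\|u\|_{C^2}\le\eps$.

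\begin{Thm}[\L ojasiewicz--Simon inequality]\label{LS}
For each asymptotically conical self-shrinker $\Sigma$ there are $R,\eps,C>0$ and $\theta\in(0,\frac12]$ with the following property. If $M^n$ is properly immersed without boundary, has polynomial volume growth, and is $(R,\eps)$-close to $\Sigma$, then
\[
|F(M)-F(\Sigma)|\le C\big(\|\varphi_M\|^{1/(1-\theta)}+\|\varphi_M\|^2\big).
\]
\end{Thm}

Outside $B_{3R}$, the submanifold $M$ may have any curvature, any topology and any number of sheets. Theorem \ref{main} therefore follows as in the compact case.

The proof of Theorem \ref{LS} has two parts. First, we construct a finite-dimensional analytic family of submanifolds $S_\xi$ near $\Sigma$ that are exact self-shrinkers outside a fixed ball. The spacetime track of $\sqrt{-t}\,\Sigma$, with the punctured cone added at time zero, is compact modulo dilations, so ordinary parabolic H\"older spaces suffice for this. Second, we compare $M$ with one $S_\xi$ by inserting three vector fields into the first variation formula of $M$. This gives $|F(M)-F(S_\xi)|\le C\|\varphi_M\|^2$, and the finite-dimensional \L ojasiewicz inequality controls $F(S_\xi)-F(\Sigma)$. Compared with \cite{CS,LZ}, we need no refined asymptotics of the ends, no non-standard Schauder estimate, no weighted $H^2$ theory, no shrinker or conical scales, and no extension of curvature bounds or graphicality.

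Several ingredients come from earlier work. The finite-dimensional reduction is Simon's \cite{S83}, and the final argument follows Simon and Schulze \cite{S14}. Treating the stability operator with a barrier of linear growth and an associated parabolic equation is taken from \cite{CS}, where ideas of Bernstein and of Kapouleas--Kleene--M\o ller are credited. A family of exact self-shrinkers outside a compact set, obtained from compactly supported constraints, appears in \cite{O}. Our first two vector fields are truncated versions of those in Allard's tilt-excess inequality \cite{A72} and Ecker's Gaussian inequality \cite{E00}. For hypersurfaces near a minimal cone, Fang--Han \cite{FH} bound the difference of Gaussian areas using the squared distance to a fitted family of cones, which is close in spirit to Proposition \ref{compare}. The new point here is that the entire exterior of $M$ is controlled, at a single time, by $\varphi_M$ and by data on a fixed ball.

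Besides textbook linear PDE theory and the analytic inverse function theorem, we quote only the finite-dimensional \L ojasiewicz inequality, the monotonicity formula and the local regularity theorem. These three are stated where they are used.

Section \ref{sec:prelim} sets up the notation and the function spaces. Section \ref{sec:linear} constructs the family $S_\xi$. Theorem \ref{LS} is proved in Section \ref{sec:LS}, and Theorem \ref{main} in Section \ref{sec:unique}.

\section{\bf Geometric and analytic preliminaries}\label{sec:prelim}

We write $D$ for the Euclidean derivative and $\nabla$ for the induced connections on a submanifold, including the normal connection. For a normal vector $\nu$, the shape operator $A^\nu$ is defined by $\pair{A^\nu v,v'}=\pair{A(v,v'),\nu}$. Planes are identified with their orthogonal projections. Unless stated otherwise, constants depend only on $\Sigma$.

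\subsection{First variation}
For a vector field $Z$ along a submanifold $M$, set
\[
\cD_MZ=\dv_MZ-\tfrac12\pair{x,Z}.
\]
Let $M$ be properly immersed without boundary, with polynomial volume growth and $\|\varphi_M\|<\infty$. The divergence theorem applied to $\rho Z$ gives
\begin{equation}\label{fv}
\int_M(\cD_MZ)\,\rho=-\int_M\pair{\varphi_M,Z}\,\rho .
\end{equation}
By a cutoff argument, this holds for every $C^1$ field $Z$ such that $Z$ and its derivative grow at most polynomially. Wherever $\varphi_M=0$, we have $\dv_Mx^T=n+\pair{\h,x^\perp}=n-\frac12|x^\perp|^2$, and hence
\begin{equation}\label{radial}
\cD_Mx^T=n-\tfrac12|x|^2 .
\end{equation}

\subsection{H\"older spaces on the spacetime track}
Let $\Sigma_t=\sqrt{-t}\,\Sigma$ for $t<0$, let $\Sigma_0=\cC\setminus\{\mathbf 0\}$, and put
\[
\cT=\{(x,t):t\le0,\ x\in\Sigma_t\},\qquad \cT_1=\cT\cap\{|x|^2-t=1\}.
\]
Near a point of $\Sigma_0$, the $\Sigma_t$ are graphs over a fixed disc, and all spatial derivatives of these graphs converge as $t\uparrow0$. The MCF equation expresses time derivatives in terms of spatial ones. Thus $\cT$ is a smooth manifold with boundary. It has local parametrizations $(y,t)\mapsto(x(y,t),t)$ and local orthonormal frames $\nu_\beta(y,t)$ of $N\Sigma_t$, all smooth up to $t=0$.

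The set $\cT_1$ is compact and meets every orbit of the dilations $(x,t)\mapsto(\lambda x,\lambda^2t)$. Choose finitely many compact coordinate cylinders $Q_i$, each the product of a disc and a time interval, whose interiors relative to $\cT$ cover $\cT_1$. Let $Q_i'$ be a compact cylinder in the same chart with a larger disc, an earlier initial time and the same final time. Fix $\alpha\in(0,1)$. On these cylinders, $C^{m,\alpha}$ denotes the usual parabolic H\"older space, in which $\partial_t$ counts as two derivatives.

\begin{Def}
For normal fields $u,f$ on $\Sigma$, define normal fields on $\cT\cap\{t<0\}$ by
\[
\hat u(x,t)=\sqrt{-t}\;u\Big(\frac{x}{\sqrt{-t}}\Big),\qquad
f^\sharp(x,t)=\frac1{\sqrt{-t}}\,f\Big(\frac{x}{\sqrt{-t}}\Big).
\]
Let $\cX$ and $\cY$ be the Banach spaces of normal fields on $\Sigma$ with finite norms
\[
\|u\|_\cX=\max_i\|\hat u\|_{C^{4,\alpha}(Q_i\cap\{t<0\})},\qquad
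\|f\|_\cY=\max_i\|f^\sharp\|_{C^{2,\alpha}(Q_i\cap\{t<0\})}.
\]
\end{Def}

Both spaces contain the smooth compactly supported fields, since the extensions of such fields vanish near $\Sigma_0\times\{0\}$. Put $r(x)=(1+|x|^2)^{1/2}$. For $x\in\Sigma$, dilation by $1/r(x)$ takes $(x,-1)$ into $\cT_1$. Hence, for $0\le j\le4$,
\begin{equation}\label{growth}
|\nabla^jA_\Sigma|\le Cr^{-1-j},\qquad |\nabla^ju|\le C\|u\|_\cX\,r^{1-j},\qquad |f|\le C\|f\|_\cY\,r^{-1}.
\end{equation}

Let $\Sigma_u=\{x+u(x):x\in\Sigma\}$, and let $\cN(u)(x)$ be the orthogonal projection of $\varphi_{\Sigma_u}(x+u(x))$ to $N_x\Sigma$. This is a quasilinear second order operator with $\cN(0)=0$. The first variations of $\h$ and $x^\perp$ have normal parts $\Delta u+\sum\pair{u,A_{ij}}A_{ij}$ and $u-\nabla_{x^T}u$. So the linearization of $\cN$ at $0$ is the stability operator
\[
Lu=\cL u+\tfrac12u+\sum_{i,j}\pair{u,A_{ij}}A_{ij},\qquad \cL=\Delta-\tfrac12\nabla_{x^T}.
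\]

\begin{Lem}\label{geometry}
There are $C$ and $\delta\in(0,\frac13)$ such that the following holds whenever $\|u\|_\cX$ is small. The graph $\Sigma_u$ is a properly embedded $C^4$ submanifold of polynomial volume growth, with $|A|+|\nabla A|\le C$ and $3\delta|A|\le\frac12$. It has an embedded tubular neighborhood of radius $3\delta$. Moreover, $|\varphi_{\Sigma_u}|\le2|\cN(u)|$ at corresponding points.
\end{Lem}

\begin{proof}
Since $\cT_1$ is compact, there is $c>0$ such that, for every $p\in\Sigma$, the set $\Sigma\cap B_{cr(p)}(p)$ rescaled by $1/r(p)$ is a single graph over $T_p\Sigma$ with small slope and uniform $C^5$ bounds. At this scale $u$ has $C^4$ norm at most $C\|u\|_\cX$. Also $|u(x)|\le C\|u\|_\cX(r(p)+|x-p|)$, so no point outside $B_{cr(p)}(p)$ is moved into $B_{cr(p)/2}(p)$. In the smaller ball, $\Sigma_u$ is therefore a single graph with uniform rescaled $C^4$ bounds. Its tangent planes are close to those of $\Sigma$ at corresponding points. As $r\ge1$, the assertions follow.
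\end{proof}

\begin{Lem}\label{analytic}
The map $\cN$ is real analytic from a neighborhood of $0$ in $\cX$ to $\cY$, with derivative $L$ at $0$. In each chart and frame, $(Lu)^\sharp=\cP\hat u$ for a uniformly parabolic system
\[
\cP=g^{ij}\partial_i\partial_j-\partial_t+b^i\partial_i+c,
\]
where the scalars $g^{ij}$ and the matrices $b^i,c$ are smooth up to $t=0$.
\end{Lem}

\begin{proof}
The map $X(y,t)=x(y,t)+\hat u^\beta\nu_\beta$ parametrizes $\sqrt{-t}\,\Sigma_u$. For this family, the mean curvature minus the normal velocity is $\varphi_{\Sigma_u}/\sqrt{-t}$. So the components of $\cN(u)^\sharp$ are
\[
\big\langle(g_X^{ij}\partial_i\partial_jX-\partial_tX)^{\perp_X},\nu_\beta\big\rangle .
\]
The inverse metric $g_X^{ij}$ and the normal projection $\perp_X$ are rational functions of $\partial_yX$, whose denominators are bounded away from zero for small $u$. The derivatives $\partial_y,\partial_y^2,\partial_t$ are bounded from $C^{4,\alpha}$ to $C^{2,\alpha}$. In the Banach algebra $C^{2,\alpha}$, multiplication and inversion are analytic. This proves the first claim, and linearizing the displayed formula proves the second.
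\end{proof}

\section{\bf Linear estimates and the comparison family}\label{sec:linear}

Let $L^2_W$ be the space of normal fields on $\Sigma$ with inner product $\pair{u,v}_W=\int_\Sigma\pair{u,v}\rho$. Let $H^1_W$ be the completion of the smooth compactly supported fields in the norm $\|u\|_{H^1_W}^2=\int_\Sigma(|u|^2+|\nabla u|^2)\rho$. We first make $-L$ positive by adding an operator of finite rank.

\begin{Lem}\label{coercive}
There are a finite-dimensional space $K$ of smooth compactly supported normal fields and a positive multiple $\Pi$ of the $L^2_W$-orthogonal projection onto $K$ such that, for all $u\in H^1_W$,
\[
\cB(u):=\int_\Sigma\big(|\nabla u|^2-\tfrac12|u|^2-|A^u|^2\big)\rho+\pair{\Pi u,u}_W\ \ge\ \tfrac12\|u\|_{H^1_W}^2 .
\]
\end{Lem}

\begin{proof}
Formula \eqref{fv} on $\Sigma$ with $Z=|u|^2x$, together with Young's inequality, gives Ecker's inequality
\[
\int_\Sigma|x|^2|u|^2\rho\le\int_\Sigma\big(4n|u|^2+16|\nabla u|^2\big)\rho .
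\]
With Rellich's theorem, this shows that $H^1_W\hookrightarrow L^2_W$ is compact. Choose an orthonormal basis of $L^2_W$ consisting of smooth compactly supported fields, and let $\Pi_m$ project onto the span of the first $m$. By compactness, $I-\Pi_m\to0$ in the norm of operators $H^1_W\to L^2_W$. Put $c_0=\frac32+\sup|A|^2$ and $\Pi=c_0\Pi_m$. Then
$\cB(u)\ge\|u\|_{H^1_W}^2-c_0\|u-\Pi_mu\|_{L^2_W}^2$,
and it suffices to take $m$ large.
\end{proof}

\begin{Pro}\label{iso}
The operator $\Pi-L\colon\cX\to\cY$ is an isomorphism.
\end{Pro}

\begin{proof}
The operator is bounded. By \eqref{growth}, each $u\in\cX$ lies in $H^1_W$, and integration by parts gives $\pair{(\Pi-L)u,u}_W=\cB(u)$. So the operator is injective. It remains to solve $(\Pi-L)u=f$ for a given $f\in\cY$.

For large $j$, the domain $\Omega_j=\Sigma\cap B_j$ has smooth boundary and contains the supports of the elements of $K$. By Lemma \ref{coercive} and the Lax--Milgram theorem, there is a solution $u_j$ on $\Omega_j$ with zero boundary values and $\|u_j\|_{H^1_W}\le2\|f\|_{L^2_W}$. It satisfies $Lu_j=f_j$, where $f_j:=\Pi u_j-f$ is bounded in $\cY$. By elliptic regularity, $u_j\in C^2(\overline{\Omega_j})$, and the sequence is bounded in $C^{4,\alpha}$ on each compact subset of $\Sigma$.

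Next we bound the growth of $u_j$. Consider the scalar operator $L_0=\cL+\frac12+|A|^2$ and the function $b=|x|-1$. Identity \eqref{radial} says that $\cL|x|^2=2n-|x|^2$, so $\cL|x|\le n/|x|-|x|/2$. By \eqref{growth}, there is $r_0\ge2$ such that
\[
L_0b\le\frac n{|x|}-\frac12+|A|^2|x|\le-\frac14\qquad\text{for }|x|\ge r_0 .
\]
Kato's inequality gives $L_0|u_j|\ge-|f_j|$ wherever $u_j\ne0$. Let $m$ be the maximum of $|u_j|/b$ on $\overline{\Omega_j}\setminus B_{r_0}$. If $m>0$ is attained at an interior point, then $|u_j|-mb$ has a maximum equal to zero there. At that point,
\[
0\ge L_0(|u_j|-mb)\ge-|f_j|+m/4 .
\]
In all cases, $m\le4\sup|f_j|+\sup_{\Sigma\cap\partial B_{r_0}}|u_j|$, which is bounded independently of $j$. A subsequence therefore converges to a solution $u\in C^{4,\alpha}_{\rm loc}$ of $(\Pi-L)u=f$ for which $|u|/r$ is bounded.

This growth bound says that $\hat u$ is bounded on each $Q_i'\cap\{t<0\}$. The interior Schauder estimate for parabolic systems \cite[Chapters IV and VII]{LSU} gives
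\[
\|\hat u\|_{C^{4,\alpha}(Q_i\cap\{t\le t_0\})}\le C\Big(\|\cP\hat u\|_{C^{2,\alpha}(Q_i'\cap\{t\le t_0\})}+\sup_{Q_i'\cap\{t\le t_0\}}|\hat u|\Big)
\]
for $t_0<0$ near $0$, with $C$ independent of $t_0$. Here $\cP\hat u=(\Pi u-f)^\sharp$, and $Q_i'$ is covered by finitely many dilates of the interiors of the cylinders defining $\cY$. So the right side stays bounded as $t_0\uparrow0$, and $u\in\cX$.
\end{proof}

By Lemma \ref{analytic}, Proposition \ref{iso} and the analytic inverse function theorem, $\Pi-\cN$ has an analytic inverse near $0$. For small $\xi\in K$ we obtain $u_\xi\in\cX$, depending analytically on $\xi$, with
\begin{equation}\label{family}
\cN(u_\xi)=\Pi u_\xi-\xi,\qquad \|u_\xi\|_\cX\le C|\xi| .
\end{equation}
Put $S_\xi=\Sigma_{u_\xi}$, so that $S_0=\Sigma$. Since $\cN(u_\xi)\in K$, Lemma \ref{geometry} lets us fix $R_0$ such that all elements of $K$ and all the fields $\varphi_{S_\xi}$ are supported in $B_{R_0}$.

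\begin{Pro}\label{finite}
There are $\theta\in(0,\frac12]$ and $C$ such that, for all small $\xi$,
\[
|F(S_\xi)-F(\Sigma)|^{1-\theta}\le C\sup|\varphi_{S_\xi}| .
\]
\end{Pro}

\begin{proof}
Let $g(\xi)=F(S_\xi)$. We have $|x+u_\xi|\ge|x|/2-1$, and the derivatives $\partial_{\xi_j}u_\xi$ are bounded in $\cX$. So we may differentiate under the integral sign. By \eqref{fv},
\[
\partial_{\xi_j}g=-\int_\Sigma\big\langle\varphi_{S_\xi}(x+u_\xi),\partial_{\xi_j}u_\xi\big\rangle\,\rho(x+u_\xi)\,J_\xi ,
\]
where $J_\xi$ is the Jacobian of $x\mapsto x+u_\xi(x)$. The integrand is supported in the fixed compact set $\Sigma\cap\overline{B_{R_0}}$. As a continuous function on that set, it depends analytically on $\xi$. Hence $\nabla g$ is analytic, and so is $g$. The formula also shows that $|\nabla g(\xi)|\le C\sup|\varphi_{S_\xi}|$.

\L ojasiewicz's inequality \cite{L} states that a real analytic function $g$ near $0\in\R^m$ satisfies $|g(\xi)-g(0)|^{1-\theta}\le C|\nabla g(\xi)|$ near $0$, for some $\theta\in(0,\frac12]$ and $C$. The proposition follows.
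\end{proof}

\section{\bf The \L ojasiewicz--Simon inequality}\label{sec:LS}

In this section $S=S_\xi$ with $\xi$ small, and $\sigma=\sup|\varphi_S|$. We write $p$ for the position vector of $S$. Note that $p^\perp=2(\varphi_S-\h_S)$ is bounded. All constants and radii are independent of $\xi$ and of $M$.

\subsection{Comparison of Gaussian areas}
In this subsection, $A$, $\h$ and $\nabla$ refer to $S$. The first lemma writes the constant $1$ as a weighted divergence outside a ball. It will let us move the Gaussian area of the ends into that ball.

\begin{Lem}\label{field}
There are $R_1\ge R_0+2$ and a $C^1$ tangent field $Y$ on $S$ such that $Y=0$ in $B_{R_0+1}$, $\cD_SY=1$ outside $B_{R_1}$, and $|Y|+|\nabla Y|\le C$.
\end{Lem}

\begin{proof}
The field $V=p^T$ has $\nabla V=I+A^{p^\perp}$, so $|\nabla V|\le\Lambda$ for a constant $\Lambda$. Its flow $\Phi_s$ exists for all $s\ge0$, does not decrease $|p|$, and stretches tangent vectors by at most $e^{\Lambda s}$. Put $q=\frac12|p|^2-n$. Choose $R_1\ge R_0+2$ so that $q\ge\max\{|p|,4\Lambda\}$ for $|p|\ge R_1-1$. In this region define
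\[
q_s(p)=\int_0^sq(\Phi_t(p))\,dt,\qquad a(p)=\int_0^\infty e^{-q_s(p)}\,ds .
\]
We have $q_s\ge sq$. Since $|\nabla q|\le|p|\le q$, we also have $|\nabla q_s|\le e^{\Lambda s}q_s$. Using $q_se^{-q_s}\le e^{-q_s/2}$, we see that $a$ is $C^1$, with
\[
0<a\le\frac1q,\qquad |\nabla a|\le\int_0^\infty e^{\Lambda s-sq/2}\,ds\le\frac4q .
\]
Thus $aV$ and $\nabla(aV)$ are bounded. From $\nabla_Vq_s=\partial_sq_s-q$ we get $\nabla_Va=qa-1$. By \eqref{radial}, $\cD_SV=-q$, and so $\cD_S(-aV)=1$. Take $Y=-\chi aV$, where $\chi$ is a fixed cutoff function that vanishes near $\overline{B_{R_1-1}}$ and equals $1$ outside $B_{R_1}$.
\end{proof}

Let $d=\dist(\cdot,S)$. For $d(x)<3\delta$, write $x=p+z$, where $p=\pi(x)$ is the nearest point of $S$. Put $T=T_pS$, and let $B=I-A^z$ act on $T$. If $p$ moves with velocity $v$ and $z$ is parallel in the normal bundle, then $x$ moves with velocity $Bv$. Hence
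\begin{equation}\label{dpi}
D\pi=B^{-1}T=T+A^zT+O(d^2).
\end{equation}
Fix two smooth functions of $d$:
\begin{itemize}
\item a cutoff $\eta\in[0,1]$, equal to $1$ for $d\le\delta$ and to $0$ for $d\ge2\delta$;
\item a truncation $h$, equal to $d$ for $d\le\delta/2$ and constant for $d\ge\delta$, with $0\le h'\le1$.
\end{itemize}

Let $M$ be any submanifold as in \eqref{fv}, and let $P$ denote its tangent plane. Let $M'$ be the part of $M$ where $d<\delta$. Define the tilt $\omega$ to be the Hilbert--Schmidt norm $|P-T|$ on $M'$, and $0$ elsewhere. Put
\[
\cE=\omega^2+(1+|x|^2)h^2 .
\]
On $M'$ we have $d^2+\omega^2\le C\cE$. On $M\setminus M'$ we have $h\ge\delta/2$, so $1+|x|^2\le C\cE$. For this reason crude bounds will suffice on $M\setminus M'$.

\begin{Pro}\label{compare}
There are $R_2\ge R_1+1$ and $C$ such that the following hold, where
\[
\cQ:=\|\varphi_M\|^2+\int_{M\cap B_{R_2}}(d^2+\sigma^2)\rho .
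\]
\begin{enumerate}
\item $\int_M\cE\rho\le C\cQ$.
\item If each point of $S\cap B_{R_1}$ has exactly one preimage under $\pi\colon M'\to S$, then $|F(M)-F(S)|\le C\cQ$.
\end{enumerate}
\end{Pro}

\begin{proof}
We apply \eqref{fv} three times. Until $R_2$ is chosen, the constants do not depend on it.

\smallskip
\noindent\emph{Step 1: a normal field controls the tilt.}
We have $Dz=I-D\pi$, $\tr(P(I-T))=\frac12|P-T|^2$ and $\pair{x,z}=\pair{p^\perp,z}+d^2$. So \eqref{dpi} gives, on $M'$,
\[
\cD_Mz=\tfrac12\omega^2-\pair{\varphi_S(p),z}+O(d\omega+d^2).
\]
On $M\setminus M'$, the function $\cD_M(\eta z)$ is bounded, because $p^\perp$ is bounded. Therefore, on all of $M$,
\[
\cD_M(\eta z)\ge\tfrac14\omega^2-Ch^2-\sigma^2\mathbf 1_{B_{R_1}},\qquad |\eta z|\le Ch .
\]
Now \eqref{fv} yields
\begin{equation}\label{tilt}
\int_M\omega^2\rho\le C\int_Mh^2\rho+C\cQ .
\end{equation}

\smallskip
\noindent\emph{Step 2: a radial field controls the distance.}
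Where $0<d<\delta$, we have $|P\,Dh|\le|Pz|/d=|(P-T)z|/d\le\omega$. Elsewhere $D(h^2)=0$. Hence
\[
\cD_M(h^2x)\le nh^2+2h|x|\omega-\tfrac12h^2|x|^2 .
\]
Since $h\le1$, formula \eqref{fv} gives
\[
\tfrac12\int_Mh^2|x|^2\rho\le n\int_Mh^2\rho+\int_Mh|x|\,(2\omega+|\varphi_M|)\rho .
\]
By Young's inequality and \eqref{tilt},
\[
\int_Mh^2|x|^2\rho\le C_1\int_Mh^2\rho+C_1\cQ .
\]
On the other hand, $h\le d$ implies $\int_Mh^2\rho\le\cQ+R_2^{-2}\int_Mh^2|x|^2\rho$. Choose $R_2\ge R_1+1$ with $R_2^2\ge2C_1$. Then both integrals are at most $C\cQ$. Together with \eqref{tilt}, this proves (1).

\smallskip
\noindent\emph{Step 3: a tangential field controls the area.}
Let $\beta=1-\cD_SY$. This function is bounded and vanishes outside $B_{R_1}$. Since $Y$ is tangent to $S$, formula \eqref{fv} on $S$ gives
\begin{equation}\label{areaS}
F(S)=\int_S\beta\rho .
\end{equation}
Extend $Y$ to the tubular neighborhood by $Z(p+z)=BY(p)$. We claim that
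\begin{equation}\label{claim}
\cD_MZ=1-\beta(p)+O(d^2+\omega^2)\qquad\text{on }M'.
\end{equation}
For $v\in T$ and $\nu\perp T$, differentiating as in \eqref{dpi} gives
\begin{equation}\label{DZ}
D_{Bv}Z=B\nabla_vY-(\nabla_vA)^zY+A(v,BY),\qquad D_\nu Z=-A^\nu Y .
\end{equation}
In particular $DZ$ is bounded, $D_\nu Z\in T$, and $\pair{D_vZ,\nu}+\pair{D_\nu Z,v}=O(d)$. So the symmetric part $U$ of $DZ$ satisfies $U=TUT+O(d)$. Since $T(P-T)T=-T(P-T)^2T$, it follows that
\[
\dv_MZ-\tr(T\,DZ)=\tr\big((P-T)U\big)=O(\omega^2+d\omega).
\]
Next, \eqref{DZ}, the identity $\tr(B\,\nabla Y\,B^{-1})=\dv_SY$ and the Codazzi equation give
\[
\tr(T\,DZ)=\dv_SY-\pair{\nabla_Y\h,z}+O(d^2).
\]
Finally, $\nabla_Yp^\perp=-A(Y,p^T)$ gives
\[
\pair{x,Z}=\pair{p^T,BY}=\pair{p,Y}+\pair{\nabla_Yp^\perp,z}.
\]
Combining the last three formulas,
\[
\cD_MZ=\cD_SY-\pair{\nabla_Y\varphi_S,z}+O(d^2+\omega^2).
\]
The middle term is zero, because $Y$ vanishes on the support of $\varphi_S$. This proves \eqref{claim}.

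On $M'$ we have $Z\in T$, so the component of $Z$ normal to $M$ is $(T-P)Z=O(\omega)$. On $M\setminus M'$, the field $\eta Z$ is bounded and $1+|\cD_M(\eta Z)|\le C(1+|x|)\le C\cE$. Since $\varphi_M$ is normal to $M$, we have $|\pair{\varphi_M,\eta Z}|\le|\varphi_M|^2+C\cE$ everywhere. Applying \eqref{fv} to $\eta Z$, and using \eqref{claim} and (1), we obtain
\begin{equation}\label{areaM}
F(M)=\int_{M'}\beta(p)\rho(x)+O(\cQ).
\end{equation}

It remains to compare the integrals in \eqref{areaS} and \eqref{areaM}, both of which are supported in $B_{R_2}$. The projection $T\colon P\to T$ has Jacobian $1+O(\omega^2)$. By \eqref{dpi}, the Jacobian of $\pi|_{M'}$ is therefore $J=1+\pair{\h,z}+O(d^2+\omega^2)$. Also $\rho(p)/\rho(x)=1+\frac12\pair{p^\perp,z}+O(d^2)$. By the area formula and the hypothesis of (2),
\[
\int_S\beta\rho=\int_{M'}\beta(p)\rho(p)J
=\int_{M'}\beta(p)\big(1+\pair{\varphi_S(p),z}+O(\cE)\big)\rho(x).
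\]
Since $|\pair{\varphi_S,z}|\le\sigma^2+d^2$, the right side is $\int_{M'}\beta(p)\rho(x)+O(\cQ)$. This proves (2).
\end{proof}

\subsection{The estimate on a fixed ball}
We now choose $\xi$ so that $\cQ\le C\|\varphi_M\|^2$.

\begin{proof}[Proof of Theorem \ref{LS}]
We may assume $\|\varphi_M\|<\infty$. We will choose $R\ge R_2+1$ large, and then $\eps$ small depending on $R$. Constants written $C_R$ may depend on $R$, and those written $C$ do not.

Let $u$ be the field whose graph is $M$ in $B_{3R}$. Since $\Pi$ only involves values in $B_{R_0}$, we may set
\[
\xi=\Pi u,\qquad S=S_\xi,\qquad w=u-u_\xi .
\]
Then $|\xi|\le C\eps$, and both $u$ and $u_\xi$ have $C^2$ norm at most $C_R\eps$ on $\Sigma\cap B_{4R}$. Equation \eqref{family} becomes
\begin{equation}\label{Nxi}
\cN(u_\xi)=-\Pi w .
\end{equation}
For small $\eps$, each normal $\delta$-disc of $S$ centered in $B_{R_1}$ meets $M$ exactly once, so Proposition \ref{compare}(2) applies. Also, over $\Sigma\cap B_{2R}$, the Gaussian area elements of $M$ and $\Sigma$ agree up to a factor of $2$.

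For $y\in\Sigma\cap B_{2R}$ and $x=y+u(y)\in M$, we have
\begin{equation}\label{wd}
d(x)\le|w(y)|,\qquad |w(y)|+|\nabla w(y)|\le C\big(d(x)+\omega(x)\big).
\end{equation}
The first inequality is clear, and it shows that $x\in M'$. For the second, write $\pi(x)=y'+u_\xi(y')$. The nearest point projection to $\Sigma$ maps the segment from $x$ to $\pi(x)$ to a curve from $y$ to $y'$ of length at most $2d$. So the point $y+u_\xi(y)$ and the tangent plane of $S$ there differ from $\pi(x)$ and $T$ by at most $Cd$. This bounds $|w(y)|$. It also bounds $|\nabla w(y)|$, because the tangent plane of a graph $\Sigma_v$ above $y$ is the graph of the linear map $\nabla v\circ(I-A_\Sigma^v)^{-1}\colon T_y\Sigma\to N_y\Sigma$.

Let $\zeta\in[0,1]$ be a cutoff function supported in $B_{2R}$, with $\zeta=1$ on $B_R$ and $|D\zeta|\le2/R$. Put
\[
E^2=\int_{\Sigma\cap B_{2R}}(|w|^2+|\nabla w|^2)\rho .
\]
By \eqref{Nxi} and Lemma \ref{geometry}, $\sigma\le2\sup|\Pi w|\le C\|\zeta w\|_{L^2_W}$. Combining this with \eqref{wd} and Proposition \ref{compare}(1), we get
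\begin{equation}\label{loop}
\sigma^2+E^2\le C\cQ,\qquad \cQ\le\|\varphi_M\|^2+C\|\zeta w\|_{L^2_W}^2 .
\end{equation}

By \eqref{Nxi} again, on $\Sigma\cap B_{2R}$ we have
\[
(\Pi-L)w=-\cN(u)+\cR,\qquad \cR:=\cN(u)-\cN(u_\xi)-Lw .
\]
Integrate the linearization of the quasilinear operator $\cN$ along the segment from $u_\xi$ to $u$. This gives $\cR=a_2\cdot\nabla^2w+a_1\cdot\nabla w+a_0\cdot w$, where
\[
|a_2|+|\nabla a_2|+|a_1|+|a_0|\le C_R\eps .
\]
One integration by parts then yields $|\pair{\cR,\zeta^2w}_W|\le C_R\eps E^2$. Recall that $|\cN(u)|\le|\varphi_M|$ and that $\zeta=1$ on the supports of the elements of $K$. So Lemma \ref{coercive} gives
\begin{align*}
\tfrac12\|\zeta w\|_{L^2_W}^2\le\cB(\zeta w)
&=\pair{(\Pi-L)w,\zeta^2w}_W+\int_\Sigma|\nabla\zeta|^2|w|^2\rho\\
&\le C\|\varphi_M\|E+(C_R\eps+4R^{-2})E^2 .
\end{align*}
Inserting this in \eqref{loop}, we find
\[
\cQ\le\|\varphi_M\|^2+C\|\varphi_M\|\cQ^{1/2}+(C_R\eps+CR^{-2})\cQ .
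\]
Choose $R$ and then $\eps$ so that the last coefficient is at most $\frac12$. It follows that $\cQ\le C\|\varphi_M\|^2$, and hence $\sigma\le C\|\varphi_M\|$. Propositions \ref{compare}(2) and \ref{finite} now give
\[
|F(M)-F(\Sigma)|\le C\cQ+C\sigma^{1/(1-\theta)}\le C\big(\|\varphi_M\|^2+\|\varphi_M\|^{1/(1-\theta)}\big).\qedhere
\]
\end{proof}

\section{\bf Uniqueness of the tangent flow}\label{sec:unique}

Let $\widetilde M_\tau=e^{\tau/2}M_{-e^{-\tau}}$ be the rescaled flow. Write $\varphi_\tau=\varphi_{\widetilde M_\tau}$ and $\mu_\tau(\psi)=\int_{\widetilde M_\tau}\psi\rho$. We use two standard results.

\smallskip
\noindent\emph{Weighted monotonicity} \cite{H90,E04}. If $\psi\ge0$ is smooth and constant outside a compact set, then for $a\le b$,
\begin{equation}\label{mono}
\mu_b(\psi)-\mu_a(\psi)\le\int_a^b\!\int_{\widetilde M_\tau}\big(\pair{D\psi,\varphi_\tau}-\psi|\varphi_\tau|^2\big)\rho\,d\tau .
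\end{equation}
(Equality holds for smooth flows, but we do not need it.)

\smallskip
\noindent\emph{Local regularity} (\cite{B78,W05}; see also \cite[Lemma 2.1]{S14}). Suppose MCFs with uniformly bounded area ratios converge as Radon measures, at each time in an open interval $I$, to a smooth properly embedded MCF with multiplicity one. Then the convergence is smooth on compact subsets of $\R^{n+k}\times I$.

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis, $\widetilde M_{\tau_i}\to\Sigma$ as Radon measures for some $\tau_i\to\infty$. The area ratio bounds give $F(\widetilde M_{\tau_i})\to F(\Sigma)$. By \eqref{mono} with $\psi=1$, the function $G(\tau)=F(\widetilde M_\tau)-F(\Sigma)$ is nonincreasing, tends to $0$, and satisfies
\begin{equation}\label{drop}
\int_a^b\|\varphi_\tau\|^2\,d\tau\le G(a)-G(b).
\end{equation}
Let $\psi\in C_c^\infty(\R^{n+k})$ with $0\le\psi\le1$. Applying \eqref{mono} to $\psi$ and to $1-\psi$ gives
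\begin{equation}\label{drift}
|\mu_b(\psi)-\mu_a(\psi)|\le C_\psi\int_a^b\|\varphi_\tau\|\,d\tau+G(a),
\end{equation}
where $C_\psi$ depends on $\psi$ and on the area ratio bound.

Fix $R,\eps,\theta$ as in Theorem \ref{LS}. Call $\tau$ \emph{good} if $\widetilde M_\tau$ is $(R,\eps)$-close to $\Sigma$. We make two observations.

\smallskip
(i) \emph{If $s_i\to\infty$ and $\widetilde M_{s_i}\to\Sigma$ as measures, then all times in $[s_i,s_i+1]$ are good for large $i$.}
By \eqref{drop}, \eqref{drift} and the Cauchy--Schwarz inequality, $\widetilde M_{s_i+s}\to\Sigma$ for every fixed $s\in\R$. So the corresponding rescalings of $M_t$ converge to $\sqrt{-t}\,\Sigma$ at every $t<0$, and local regularity applies.

\smallskip
(ii) \emph{If $G(a)\le1$ and all times in $[a,b)$ are good, then}
\begin{equation}\label{length}
|\mu_b(\psi)-\mu_a(\psi)|\le C_\psi G(a)^\theta .
\end{equation}
Indeed, $G^{1-\theta}\le C\|\varphi_\tau\|$ on $[a,b)$. This follows from Theorem \ref{LS} when $\|\varphi_\tau\|\le1$, and from $G\le1$ otherwise. By \eqref{drop}, at almost every such time with $G>0$,
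\[
-(G^\theta)'\ge\theta G^{\theta-1}\|\varphi_\tau\|^2\ge C^{-1}\|\varphi_\tau\| .
\]
Once $G$ vanishes, \eqref{drop} shows that $\varphi_\tau=0$ at almost all later times. As $G^\theta$ is monotone, we get $\int_a^b\|\varphi_\tau\|\,d\tau\le CG(a)^\theta$. Now \eqref{drift} gives \eqref{length}.

\smallskip
Suppose there are arbitrarily large times that are not good. Let $s_i$ be the infimum of such times in $[\tau_i,\infty)$. Applying (ii) on $[\tau_i,s_i)$ shows that $\widetilde M_{s_i}\to\Sigma$. By (i), all times in $[s_i,s_i+1]$ are then good for large $i$. This contradicts the definition of $s_i$.

Hence all large times are good. For large $i$, inequality \eqref{length} therefore holds with $a=\tau_i$ and every $b\ge\tau_i$. Letting $i\to\infty$, we conclude that $\widetilde M_\tau\to\Sigma$ as $\tau\to\infty$. Consequently, for every $t<0$,
\[
\lambda M_{\lambda^{-2}t}=\sqrt{-t}\;\widetilde M_{2\log\lambda-\log(-t)}\longrightarrow\sqrt{-t}\,\Sigma\qquad\text{as }\lambda\to\infty .
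\]
Thus $\sqrt{-t}\,\Sigma$, with multiplicity one, is the only tangent flow at $(\mathbf 0,0)$.
\end{proof}

\begin{Rem}
The same proof applies to integral Brakke flows with bounded area ratios, in every codimension. Outside $B_{3R}$, Section \ref{sec:LS} uses only formula \eqref{fv} and the fact that $\varphi_M$ is normal to $M$. By Brakke's perpendicularity theorem \cite{B78}, both hold for almost every time slice of such a flow. Inequality \eqref{mono} and local regularity also hold for these flows \cite{B78,I95,KT,T14}.
\end{Rem}

\end{document}
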